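\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Pointwise decay in the Helmholtz regime]{Pointwise decay of traveling and standing waves in the Helmholtz regime: the threshold $p=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask whether solutions of $F(D)u=Q|u|^{p-2}u$ in $\R^N$ decay like the Green function, when the symbol $F$ vanishes on a curved hypersurface $M$, $Q$ is constant or periodic, and $p\geq 2(N+1)/(N-1)$. If $M$ is connected and $p>3$, we prove the rate $|x|^{-(N-1)/2}$ and a pointwise far field expansion, without smallness or symmetry. The exponent $3$ is optimal. For $2(N+1)/(N-1)<p<3$ and a generic smooth periodic $Q$, no nontrivial real dual bound state of the nonlinear Helmholtz equation has this rate. Thus a question of Ev\'equoz and Weth on their solutions in periodic media has a positive answer exactly when $N\leq5$. For the fourth order Schr\"odinger equation with mixed dispersion, we obtain the decay of traveling waves expected by Casteras and F\"oldes when $N\leq 5$ and $M$ is connected. When $N\geq 6$ and $M$ has two components, we construct traveling waves with smooth incident data which decay more slowly.
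\end{abstract}

\maketitle

\section{Introduction}
In this paper, we study the behavior at infinity of solutions to
\begin{equation}\label{tw}
\Delta^2u+\beta\Delta u+iV\cdot\nabla u+\alpha u=|u|^{p-2}u\qquad\text{in }\R^N,\ N\geq2,
\end{equation}
and to the nonlinear Helmholtz equation
\begin{equation}\label{nlh}
-\Delta u-u=Q(x)|u|^{p-2}u\qquad\text{in }\R^N .
\end{equation}
Solutions of \eqref{tw} are the profiles of traveling waves for the Schr\"odinger equation with mixed dispersion of \cite{KS,FIP}. We work in the Helmholtz regime, in which the symbol of the linear part changes sign. Throughout, $p_1=2(N+1)/(N-1)$.

Small solutions of \eqref{nlh} go back to Guti\'errez \cite{Gu}. By a dual variational method, Ev\'equoz and Weth \cite[Theorem 1.1]{EW} found a nontrivial bounded real solution whenever $N\geq3$, $p_1<p<2N/(N-2)$, and $Q\not\equiv0$ is bounded, nonnegative and $\Z^N$-periodic. The method was carried over to \eqref{tw} in \cite{BCM} for $V=0$, and by Casteras and F\"oldes \cite{CF} for general $V$.

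Much less is known about the decay of these solutions. In \cite{EW}, a far field expansion is proved in an averaged sense, and it is asked whether it holds pointwise. This is established there for $N=3$, $4<p\leq6$ and for $N=4$, $11/3<p\leq4$, and the necessity of these restrictions is left open. We refer to \cite{Ev} for $N=2$. Mandel \cite{Ma} obtained the rate $|x|^{-(N-1)/2}$ for small solutions when $p>(3N-1)/(N-1)$, which is the range where this rate makes the nonlinearity integrable. Below that exponent, the results known to us require radial symmetry \cite{MMP}, or small data and a polynomial nonlinearity with coefficients smooth at infinity \cite{GHSZ}. For \eqref{tw}, the rate $|x|^{-(N-1)/2}$ is expected in \cite{CF} when the zero set of the symbol has $N-1$ nonzero principal curvatures.

We treat both equations as special cases of $F(D)u=Q|u|^{p-2}u$, $D=-i\nabla$, under the following assumptions.
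\begin{itemize}
\item (H1) $F$ is a real elliptic polynomial, $M=\{F=0\}$ is not empty, and neither $\nabla F$ nor the Gaussian curvature vanishes on $M$.
\item (H2) $Q$ is bounded and periodic. Its Fourier series is $\sum_{k\in\Lambda}Q_ke^{ik\cdot x}$, where $\Lambda$ is a lattice.
\end{itemize}
Each component $M'$ of $M$ bounds a strictly convex body and carries two phases, $\max_{\xi\in M'}x\cdot\xi$ and $\min_{\xi\in M'}x\cdot\xi$. We list all these phases as $\phi_j(x)$. Let $G$ be the Green function whose Fourier transform is either $\mathrm{p.v.}\,1/F$ (the \emph{standing} one) or $(F-i0)^{-1}$ (the \emph{outgoing} one). We call $u\in L^p(\R^N)\cap L^\infty(\R^N)$ an \emph{admissible solution} if
\begin{equation}\label{int}
u=\varphi_g+G*(Q|u|^{p-2}u),\qquad \varphi_g(x)=\int_Me^{ix\cdot\xi}g(\xi)\,d\mathcal H^{N-1}(\xi),
\end{equation}
for some $g\in C^\infty(M)$. The dual method produces admissible solutions with $g=0$ and standing $G$. These are called \emph{dual bound states}. Our first result is the following.

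\begin{thm}\label{thmA}
Assume (H1), (H2) and $p\geq p_1$. If $M$ is connected and $p>3$, or if $p>(3N-1)/(N-1)$, then every admissible solution satisfies
\begin{equation}\label{ff}
u(x)=|x|^{-\frac{N-1}2}\sum_ja_j\Big(\frac x{|x|}\Big)e^{i\phi_j(x)}+o\big(|x|^{-\frac{N-1}2}\big)\qquad\text{as }|x|\to\infty,
\end{equation}
with continuous functions $a_j$ on $\Sp^{N-1}$.
\end{thm}

The exponent $3$ cannot be lowered, and the failure concerns all real dual bound states at once.

\begin{thm}\label{thmB}
Let $N\geq6$ and $p_1<p\leq3$. Let $Q$ be real and $\Z^N$-periodic, with $\sum|Q_k|<\infty$ and $Q_k\neq0$ for all but finitely many $k\in2\pi\Z^N$. Then no real dual bound state $u\not\equiv0$ of \eqref{nlh} satisfies \eqref{ff} with continuous $a_j$. If $p<3$, every such $u$ satisfies
\begin{equation}\label{slow}
\limsup_{|x|\to\infty}|x|^{\frac{N-1}2}|u(x)|=\infty .
\end{equation}
\end{thm}

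For \eqref{tw}, the drift has the same effect although the coefficients are constant.

\begin{thm}\label{thmC}
Let $N\geq6$, $p_1<p<3$, $\alpha>0$ and $\beta>2\sqrt\alpha$. If $V\neq0$ is small enough, then the symbol of \eqref{tw} satisfies (H1), and there is $g\in C^\infty(M)$ with the following property. For every small $\varepsilon>0$, the unique small solution in $L^p\cap L^\infty$ of $u=\varepsilon\varphi_g+G*(|u|^{p-2}u)$, with $G$ outgoing, satisfies \eqref{slow}.
\end{thm}

We now discuss these statements. The interval $(p_1,2N/(N-2))$ of \cite{EW} lies above $3$ if $N\leq5$ and below $3$ if $N\geq6$. Hence, for periodic coefficients, the pointwise expansion asked for in \cite{EW} always holds when $N\leq5$. When $N\geq6$ it fails for every $p$ in that interval, already for $Q=\exp(\delta\sum_i\cos2\pi x_i)$ with any $\delta>0$.

For \eqref{tw}, Theorem \ref{thmA} confirms the expectation of \cite{CF} in the whole range of exponents considered there, provided $N\leq5$ and $M$ is connected with nonzero curvature. The latter is always true in the Helmholtz regime if $\beta<0$. Theorem \ref{thmA} also includes the cubic equation in $\R^3$, which the pointwise results of \cite{EW,Ma,GHSZ} do not cover. In Theorem \ref{thmC}, both $G$ and $\varphi_g$ decay at the expected rate, so the loss is a nonlinear effect.

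The solutions of Theorem \ref{thmC} are not the mountain pass solutions of \cite{CF}. We do not decide the decay of dual bound states with constant $Q$ outside the range of Theorem \ref{thmA}, and we do not treat vanishing curvature.

The proofs rest on the following observation. At large distances, $|u|^{p-2}u$ is a sum of harmonics with phases $\sum n_j\phi_j$. Let $\mu=(N-1)(p-2)/2$. If absolute values are taken, the shell $|y|\approx R$ contributes $R^{1-\mu}$ to $u$ in that shell. When $M$ is connected, every harmonic oscillates against $G$ in at least two directions, and one derivative of the amplitudes suffices to gain almost a factor $R^{-1}$. The result $R^{-\mu}$ is smaller than $R^{-(N-1)/2}$ exactly when $p>3$. No further gain is possible in general. The frequency of a harmonic may cross $M$ on a circular cone, and the wave emitted there focuses on the axis of the cone. Fast decay on the axis then forces that harmonic to vanish on the cone. In a periodic medium there are so many such cones that the whole far field must vanish.

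The focusing of phases created by a nonlinearity is known in nonlinear geometric optics \cite{JMR}, and Fourier expansions of non-polynomial nonlinearities are used in scattering theory, for instance in \cite{MM}. Our linear estimates are variants of those in \cite{AH,Gu}.

The paper is organized as follows. In Section 2, we show that the expected decay always holds on average over dyadic shells. In Section 3, we prove Theorem \ref{thmA}. In Section 4, we compute the resonant contribution on an axis and deduce Theorems \ref{thmB} and \ref{thmC}.

\section{Decay estimates in dyadic shells}
In this section we assume (H1), (H2) and $p\geq p_1$. We set
$$d=N-1,\quad\sigma=p-2,\quad\mu=\frac{d\sigma}2,\quad f(z)=|z|^\sigma z,\quad\vartheta(q)=d\Big(\frac12-\frac1q\Big).$$
Thus $\mu\geq2$, with equality only for $p=p_1$. The letters $R,S,T$ denote dyadic numbers $\geq1$. Let $\Omega_1=\{|x|\leq2\}$ and $\Omega_R=\{R/2\leq|x|\leq2R\}$ for $R\geq2$, and let $(\chi_R)$ be a smooth dyadic partition of unity subordinate to these sets. We write $\hat h(\xi)=\int e^{-ix\cdot\xi}h\,dx$. Implicit constants may depend on the solution.

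The Hessian $\nabla^2\phi_j(x)$ annihilates $x$ and is definite, of size $|x|^{-1}$, on $x^\perp$. The map $\nabla\phi_j$ is a diffeomorphism from $\Sp^d$ onto a component of $M$. We first recall the classical structure of $G$.

\begin{prop}\label{green}
We have $G=G_0+\sum_jK_j$, where $G_0\in L^1$ decays rapidly at infinity, $K_j=b_je^{i\phi_j}$, and the $b_j$ are classical symbols of order $-d/2$ vanishing near $0$. If $G$ is outgoing, then $b_j=0$ for those $j$ with $x\cdot\nabla F(\nabla\phi_j(x))<0$. Similarly, $\varphi_g=\sum_j\tilde b_je^{i\phi_j}$ up to a Schwartz function, and the leading part of $\tilde b_j$ is $g(\nabla\phi_j)$ times a nowhere vanishing smooth function.
\end{prop}

\begin{proof}
The last assertion is the method of stationary phase \cite[Chapter VIII]{St}. Away from $M$, the function $1/F$ is a symbol of negative order and contributes to $G_0$. Near $M$, apply the coarea formula and stationary phase on each level set $\{F=s\}$. The resulting phases satisfy $\partial_s\phi_j=x\cdot\nabla F/|\nabla F|^2$, which has size $|x|$. So, up to a Schwartz function, integration against $\mathrm{p.v.}\,1/s$ multiplies the value at $s=0$ by $i\pi\,\mathrm{sgn}\,\partial_s\phi_j$. For $(s-i0)^{-1}$ the factor is $i\pi(1+\mathrm{sgn}\,\partial_s\phi_j)$.
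\end{proof}

\begin{prop}\label{kernel}
Let $K=be^{i\phi_j}$, with $b$ a symbol of order $-d/2$ vanishing near $0$. Convolution with $K$ maps $L^{p'}$ to $L^p$. Moreover, let $2\leq q\leq\infty$ and $q'\leq r\leq q$. If $h$ is supported in a ball of radius $S$ and $B$ is any ball of radius $R$, then
\begin{equation}\label{loc}
\|(\chi_TK)*h\|_{L^q(B)}\lesssim R^{\frac1q}S^{\frac N{r'}-\frac dq}T^{-\vartheta(q)}\|h\|_r .
\end{equation}
For arbitrary $h$,
\begin{equation}\label{glob}
\|(\chi_TK)*h\|_q\lesssim T^{\frac1q+\frac N{r'}-\frac d2}\|h\|_r .
\end{equation}
\end{prop}

\begin{proof}
After a conic partition of unity and a rotation, $K$ is supported in $\{|z'|\leq z_N\}$. For fixed $z_N$, the function $K(\cdot,z_N)$ is $O(\langle z_N\rangle^{-d/2})$, and its Fourier transform is bounded by stationary phase. Hence convolution in $z'$ maps $L^{q'}(\R^d)$ to $L^q(\R^d)$ with norm $O(\langle z_N\rangle^{-\vartheta(q)})$. The same holds for $\chi_TK$. Since $\vartheta(p)=\mu/p\geq2/p$, the Hardy--Littlewood--Sobolev inequality in $z_N$ gives the first assertion. H\"older's inequality in the last variable gives \eqref{loc} for $r=q'$, and then for $r\geq q'$. To obtain \eqref{glob}, cut $h$ along cubes of side $T$, use \eqref{loc} with $R\approx S\approx T$, and sum using $r\leq q$.
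\end{proof}

Fix an admissible solution $u$, and set $h=Qf(u)$, $h_S=\chi_Sh$. Since $K_j\in L^p$ and $h\in L^{p'}\cap L^\infty$, the function $u$ is continuous and tends to $0$ at infinity. If $R/S\notin[1/4,4]$, only $T\approx\max(R,S)$ matters in \eqref{loc}, and therefore
\begin{equation}\label{off}
\|K_j*h_S\|_{L^q(\Omega_R)}\lesssim R^{\frac1q}S^{\frac N{r'}-\frac d2}\min(1,S/R)^{\vartheta(q)}\|h_S\|_r .
\end{equation}

We shall use an elementary absorption argument. Let $\varrho=\min(R/S,S/R)$. If $(t_R)$ is bounded and nonnegative, $0<s<s_1$ and $0\leq\eta_S\to0$, then
\begin{equation}\label{abs}
t_R\leq CR^{-s}+\sum_S\varrho^{s_1}\eta_St_S\ \text{ for all }R\quad\Longrightarrow\quad t_R\lesssim R^{-s}.
\end{equation}
Indeed, multiply by $\min(R,R_0)^s$ and take the supremum in $R$. The terms with large $S$ are absorbed, and the others are bounded independently of $R_0$. For $q\geq p$ and every $s_1$ we have
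$$\|G_0*h_S\|_{L^q(\Omega_R)}\lesssim\varrho^{s_1}\|u\|^\sigma_{L^\infty(\Omega_S)}\|u\|_{L^q(\Omega_S)}.$$
So, by \eqref{abs}, the term $G_0*h$ can be ignored when proving power decay of $\|u\|_{L^q(\Omega_R)}$.

\begin{prop}\label{avg}
If $q\geq p$ is finite and $\vartheta(q)<\mu-1$, then $\|u\|_{L^q(\Omega_R)}\lesssim R^{N/q-d/2}$. In particular, this holds for $q=p$.
\end{prop}

\begin{proof}
Let $t_R=\|u\|_{L^p(\Omega_R)}$ and $s_0=d/2-N/p=(\mu-1)/p\geq1/p$. By \eqref{off} with $q=p$, $r=p'$, and by the $L^{p'}$--$L^p$ bound,
\begin{equation}\label{pp}
\|K_j*h_S\|_{L^p(\Omega_R)}\lesssim\varrho^{s_0}\|h_S\|_{p'}\lesssim\varrho^{s_0}t_S^{p-1}.
\end{equation}
Since $t_S\to0$, \eqref{abs} yields $t_R\lesssim R^{-s}$ for every $s<s_0$. Then $\sum_S\varrho^{s_0}t_S^{p-1}\lesssim R^{-s_0}$, and the case $q=p$ follows.

Suppose the assertion holds for some $q\geq p$. Let $\tilde q>q$ satisfy $\vartheta(\tilde q)<\mu-1$ and $N(1/q-1/\tilde q)<\sigma s_0$. For $r=q/(1+\sigma)$ we have $\|h_S\|_r\lesssim S^{N/r-d/2-\mu}$. By \eqref{off}, the terms with $S\not\approx R$ contribute to the $L^{\tilde q}(\Omega_R)$ norm at most
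$$CR^{1/\tilde q}\sum_SS^{1-\mu}\min(1,S/R)^{\vartheta(\tilde q)}\lesssim R^{N/\tilde q-d/2}.$$
By \eqref{glob}, the terms with $S\approx R$ contribute at most
$$C\big(R^{1/\tilde q+1-\mu}+R^{N/r-d/2-\mu}\big)\log 2R.$$
This is smaller, because $N/r-\mu\leq N/q-\sigma s_0<N/\tilde q$. Finitely many such steps finish the proof.
\end{proof}

Set $u_{j,S}=K_j*h_S$ for $S\geq2$ and $u_{j,1}=K_j*h_1+\tilde b_je^{i\phi_j}$. Then
$$u=u_0+\sum_{j,S}u_{j,S},$$
where $u_0-G_0*h$ is a Schwartz function. For each fixed $S$,
\begin{equation}\label{fixed}
u_{j,S}(r\omega)=r^{-d/2}a_{j,S}(\omega)e^{ir\phi_j(\omega)}+O_S(r^{-d/2-1}),\qquad\omega\in\Sp^d,
\end{equation}
with smooth $a_{j,S}$. For $S\geq2$ we have $a_{j,S}=b_j^0\,\hat h_S\circ\nabla\phi_j$, where $b_j^0$ is the leading part of $b_j$. For $S=1$ the leading part of $\tilde b_j$ must be added.

\begin{prop}\label{amp}
Assume that
\begin{equation}\label{star}
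\|h_S\|_2\lesssim S^{1/2-\mu}.
\end{equation}
Then $\|u_0\|_{L^2(\Omega_R)}\lesssim R^{1/2-\mu}$, $\|a_{j,S}\|_{H^1(\Sp^d)}\lesssim S^{2-\mu}$, and
\begin{align}
\|u_{j,S}\|_{L^q(\Omega_R)}&\lesssim R^{1/q}S^{1-\mu}\min(1,S/R)^{\vartheta(q)},&&2\leq q\leq\infty,\label{a1}\\
\|\nabla(e^{-i\phi_j}u_{j,S})\|_{L^2(\Omega_R)}&\lesssim R^{-1/2}S^{2-\mu},&&R\geq8S.\label{a2}
\end{align}
Moreover,
\begin{equation}\label{a3}
\big\|u_{j,S}-|x|^{-d/2}a_{j,S}e^{i\phi_j}\big\|_{L^2(\Omega_R)}\lesssim R^{1/2}S^{1-\mu}\min(1,S^2/R).
\end{equation}
\end{prop}

\begin{proof}
The bound on $u_0$ is immediate. The bound on $a_{j,S}$ follows from the trace inequality $\|\hat w\|_{L^2(M)}\lesssim S^{1/2}\|w\|_2$, valid for $w$ supported in $\Omega_S$ \cite{AH}, applied to $h_S$ and $yh_S$. Estimate \eqref{a1} follows from \eqref{off} and \eqref{glob} with $r=2$.

Let $R\geq8S$, $x\in\Omega_R$, $y\in\Omega_S$. Below, $m_1,m_2$ denote functions of $(x/R,y/S)$ which are bounded in $C^\infty$ uniformly in $R,S$. Expanding in Fourier series separates their variables, so multiplying a kernel by them preserves $L^2$ operator bounds. We have
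$$\nabla_x\big(e^{-i\phi_j(x)}K_j(x-y)\big)=e^{-i\phi_j(x)}\Big((e^{i\phi_j}\nabla b_j)(x-y)+\frac SR\,m_1K_j(x-y)\Big),$$
and $\nabla b_j$ has order $-d/2-1$. Thus \eqref{loc} gives \eqref{a2}. If also $S^2\leq R$, Taylor's formula gives
$$e^{-i\phi_j(x)}K_j(x-y)=|x|^{-d/2}e^{-iy\cdot\nabla\phi_j(x)}\Big(b_j^0\Big(\frac x{|x|}\Big)+\frac{S^2}R\,m_2\Big),$$
and the trace inequality gives \eqref{a3}. In the remaining cases, \eqref{a3} follows by estimating its two terms separately. The function $\tilde b_je^{i\phi_j}$ clearly obeys the bounds with $S=1$.
\end{proof}

\section{Oscillatory estimate and application to pointwise decay}
In this section we gain a factor by one integration by parts. The following form of it allows a merely bounded coefficient.

\begin{prop}\label{ibp}
Assume (H2). Let $B\in C_c^1(\R^N)$, let $\Theta$ be real and smooth near the support of $B$, and set $w=(\dist(\nabla\Theta,\Lambda)^2+S^{-1})^{-1/2}$. Then $w\gtrsim1$ and, uniformly in $S\geq1$,
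$$\Big|\int QBe^{i\Theta}dy\Big|\lesssim\int|\nabla B|\,w+|B|\big(|\nabla^2\Theta|+S^{-1}\big)w^2\,dy .$$
\end{prop}

\begin{proof}
The constant will depend only on $\Lambda$ and $\|Q\|_\infty$. Using Fej\'er means, we may thus assume that $Q$ is a trigonometric polynomial. For $\zeta\in\R^N$ define
$$Z(y,\zeta)=-i\sum_k\frac{(k+\zeta)Q_ke^{ik\cdot y}}{|k+\zeta|^2+S^{-1}},\qquad Z_0(y,\zeta)=\sum_k\frac{Q_ke^{ik\cdot y}}{|k+\zeta|^2+S^{-1}} .$$
Then $(\nabla_y+i\zeta)\cdot Z+S^{-1}Z_0=Q$. Split both multipliers with a fixed smooth cutoff in the variable $k+\zeta$. The part near the origin involves boundedly many $k$. The other part and its $\zeta$-derivatives are translates of symbols of negative order, so they have uniformly integrable kernels and are bounded on $L^\infty$. Hence $|Z|\lesssim w$ and $|\nabla_\zeta Z|+|Z_0|\lesssim w^2$ at $\zeta=\nabla\Theta$. Consequently
$$Qe^{i\Theta}=\operatorname{div}\big(Z(y,\nabla\Theta)e^{i\Theta}\big)+O\big((|\nabla^2\Theta|+S^{-1})w^2\big),$$
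and we integrate against $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In both cases $\sigma>1$, so $\vartheta(2+2\sigma)=\mu/(1+\sigma)<\mu-1$. Proposition \ref{avg} with $q=2+2\sigma$ gives \eqref{star}. We claim that, for some $\epsilon>0$,
\begin{equation}\label{goal}
|u_{j,S}(x)|\lesssim S^{-\epsilon}|x|^{-d/2}\qquad\text{for all $S$ and }|x|\geq1 .
\end{equation}
Given this, \eqref{abs} yields $u=O(|x|^{-d/2})$, and hence $u_0=O(|x|^{-d/2-\mu})$. The series $a_j=\sum_Sa_{j,S}$ converges uniformly, and \eqref{ff} follows from \eqref{fixed}.

If $\mu>1+d/2$, that is $p>(3N-1)/(N-1)$, then \eqref{goal} follows from \eqref{a1} with $q=\infty$. The same is true for bounded $S$. So we may assume that $d\geq2$, that $S$ is large, and that $M$ is connected, with phases $\phi_+$ (convex) and $\phi_-$ (concave). Note that $\mu-d/2=d(\sigma-1)/2>0$.

Fix a large constant $L$. On $\Omega_S$ we write $u=U+v$, where
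$$U=\sum_\pm\sum_{S'\leq S/(2L)}u_{\pm,S'}=A_+e^{i\phi_+}+A_-e^{i\phi_-},$$
and $A_\pm$ collects the terms with the corresponding sign. By Proposition \ref{amp}, with $q=2+2\sigma$ and norms taken on $\Omega_S$,
\begin{equation}\label{A}
\|A\|_q\lesssim S^{N/q-d/2},\qquad\|\nabla A\|_2\lesssim S^{-1/2}\log S,\qquad\|v\|_2\lesssim S^{3/2-\mu}.
\end{equation}
Let $c_n(a)$, $n\in\Z$, be the Fourier coefficients of $\theta\mapsto f(a_+e^{i\theta}+a_-)$. Then
$$f(U)=\sum_nc_n(A)e^{i\psi_n},\qquad\psi_n=n\phi_++(1-n)\phi_- .$$
Since $\sigma>1$, the second derivatives of $f$ are locally H\"older continuous. Thus, for some $\epsilon_0>0$,
\begin{equation}\label{cn}
|c_n(a)|\lesssim\langle n\rangle^{-2-\epsilon_0}|a|^{1+\sigma},\qquad|\nabla c_n(a)|\lesssim\langle n\rangle^{-1-\epsilon_0}|a|^\sigma .
\end{equation}
The function $\psi_n$ is convex for $n\geq1$ and concave for $n\leq0$, and its Hessian at $y$ is definite of size $\langle n\rangle/|y|$ on $y^\perp$. This is where the connectedness of $M$ is used. We shall apply Proposition \ref{ibp} with
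$$B(y)=b_j(x-y)\chi_S(y)c_n(A(y)),\qquad\Theta(y)=\psi_n(y)+\phi_j(x-y).$$

\emph{Step 1: $|x|\geq LS$.} By \eqref{A} and Proposition \ref{avg},
$$\|f(u)-f(U)\|_{L^1(\Omega_S)}\lesssim\big\|(|u|+|U|)^\sigma\big\|_2\|v\|_2\lesssim S^{2+d/2-2\mu}\leq S^{d/2-\mu}.$$
So we may replace $f(u)$ by $f(U)$ in the definition of $u_{j,S}(x)$.

If $L$ is large and $r\approx S$, the map $\omega\mapsto\nabla\Theta(r\omega)$ on $\Sp^d$ multiplies distances by a factor comparable to $\langle n\rangle$. Its image is within distance $1$ of $O(\langle n\rangle^d)$ points of $\Lambda$, and the preimage of a ball of radius $t$ has measure $O(t^d\langle n\rangle^{-d})$. Hence $|\{y\in\Omega_S:\dist(\nabla\Theta,\Lambda)<t\}|\lesssim S^Nt^d$. Since $w\leq S^{1/2}$, this gives
$$\Big(S^{-N}\int_{\Omega_S}w^l\,dy\Big)^{1/l}\lesssim S^{\frac12(1-d/l)_+}\log S,\qquad l\geq1 .$$
We have $|\nabla^2\Theta|\lesssim\langle n\rangle/S$. Summing over $n$ with \eqref{cn}, the contribution of $f(U)$ is at most
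$$C|x|^{-d/2}\int_{\Omega_S}|A|^\sigma|\nabla A|\,w+S^{-1}|A|^{1+\sigma}w^2\,dy\lesssim|x|^{-d/2}S^{d/2-\mu+\kappa}\log^2S .$$
Here we used \eqref{A} and H\"older's inequality, with $l=2+2\sigma$ and $l=4$ respectively, and
$$\kappa=\max\Big\{\frac12\Big(1-\frac d{2+2\sigma}\Big)_+,\ \Big(1-\frac d4\Big)_+\Big\}.$$
We check that $\kappa<\mu-d/2$. If $d=2$, then $\kappa\leq1/2<1\leq\mu-d/2$. If $d=3$, then $\kappa<1/2\leq\mu-d/2$. If $d\geq4$, then $\kappa\leq(\sigma-1)/(2+2\sigma)<d(\sigma-1)/2$. This proves \eqref{goal} for $|x|\geq LS$. Applying it to all $S'\leq S/(2L)$, we also obtain
\begin{equation}\label{Ainf}
|A|\lesssim S^{-d/2}\qquad\text{on }\Omega_S .
\end{equation}

\emph{Step 2: $1\leq|x|\leq LS$.} By \eqref{Ainf}, $v$ is bounded and $|f(u)-f(U)|\lesssim S^{-\mu}|v|+|v|^2$. For $T\lesssim S$, estimate \eqref{loc} with $q=r=2$ and the bound on $u_0$ give
$$\|v\|_{L^2(\Omega_S\cap B(x,T))}\lesssim T^{1/2}S^{1-\mu}\log S.$$
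Decomposing dyadically in $|x-y|$ and using $d\geq2$, we find
$$\int_{\Omega_S}\langle x-y\rangle^{-d/2}|f(u)-f(U)|\,dy\lesssim S^{2-2\mu}\log^3S\leq S^{-\mu}\log^3S .$$
Now $|\nabla^2\Theta|+S^{-1}\lesssim\langle n\rangle/|x-y|$. Set $W=\sup_n\int_{\Omega_S}|x-y|^{-d}w^2dy$. Proposition \ref{ibp}, together with \eqref{A}--\eqref{Ainf} and the Cauchy--Schwarz inequality, gives
\begin{equation}\label{near}
|u_{j,S}(x)|\lesssim S^{-\mu}\big(1+(W/S)^{1/2}+W/S\big)\log^3S .
\end{equation}

To bound $W$, use cylindrical coordinates $y=sx/|x|+\rho e$, where $\rho>0$ and $e\perp x$ is a unit vector. Fix $e$, and let $\Pi$ be the plane spanned by $x$ and $e$. The Hessians of $\psi_n$ and $\phi_j(x-\cdot)$, restricted to $\Pi$, have rank one. Their sizes are $\langle n\rangle/S$ and $1/|x-y|$, and their kernels are spanned by $y$ and $x-y$. The sine of the angle between these vectors is $|x|\rho/(|y||x-y|)$. Therefore
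$$\big|\det\nabla^2(\Theta|_\Pi)\big|\approx\frac{\langle n\rangle|x|^2}{S^3}\,\frac{\rho^2}{|x-y|^3}.$$
In particular, the fibers of $\nabla(\Theta|_\Pi)$ in $\{\rho>0\}$ are discrete. They belong to one semialgebraic family, because $\phi_\pm$ are semialgebraic. So their cardinality is bounded independently of $n,x,e$ \cite[Section 9.3]{BCR}. Moreover, $\nabla\Theta(\Pi)$ stays at bounded distance from a curve of length $O(\langle n\rangle)$, so only $O(\langle n\rangle)$ points of $\Lambda$ are relevant. By the area formula, the set $E_t$ of points of this half-plane in $\Omega_S$ where $\dist(\nabla\Theta,\Lambda)<t$ satisfies
\begin{equation}\label{sub}
\int_{E_t}\frac{\rho^2}{|x-y|^3}\,ds\,d\rho\lesssim\frac{S^3t^2}{|x|^2},\qquad t\lesssim1 .
\end{equation}

Recall that $dy=\rho^{d-1}ds\,d\rho\,de$ and $\rho\leq|x-y|$. If $d\geq3$, then \eqref{sub} gives $W\lesssim S^3|x|^{-2}\log S$, and \eqref{near} becomes
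$$|u_{j,S}(x)|\lesssim S^{2-\mu}|x|^{-2}\log^4S .$$
For $d\geq4$ this is $O(S^{d/2-\mu}|x|^{-d/2}\log^4S)$. For $d=3$, we combine it with the bound $S^{1-\mu}$ from \eqref{a1} and obtain $O(S^{7/4-\mu}|x|^{-3/2}\log^3S)$. If $d=2$, then \eqref{sub} and the Cauchy--Schwarz inequality give $\int_{E_t}\rho|x-y|^{-2}ds\,d\rho\lesssim S^2t/|x|$. Hence $W\lesssim S^{5/2}/|x|$ and $|u_{j,S}(x)|\lesssim S^{3/2-\mu}|x|^{-1}\log^3S$. In all cases \eqref{goal} holds.
\end{proof}

\section{Resonances on an axis and application to slow decay}
In this section $p_1<p\leq3$, so that $\mu>2$ and $\sigma\leq1$. Besides (H1) and (H2), we assume that $\sum|Q_k|<\infty$, that $F$ is invariant under rotations about the first axis, and that the numbers $\phi_j(\omega)$ are distinct for each $\omega\in\Sp^d$. We write $x=(t,x')\in\R\times\R^d$ and $F=F(\xi_1,|\xi'|)$. We say that an admissible solution has \emph{linear decay} if $u=O(|x|^{-d/2})$ when $p<3$, and if it satisfies \eqref{ff} with continuous $a_j$ when $p=3$.

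Fix $(\tau,\lambda)$ with
\begin{equation}\label{pt}
\lambda>0,\quad F(\tau,\lambda)=0,\quad\partial_\lambda F(\tau,\lambda)>0,\quad\tau\neq\phi_j(e_1)\ \text{ for all }j .
\end{equation}
Near this point $M$ is a graph $|\xi'|=\tilde\lambda(\xi_1)$, and we set $\lambda'=\tilde\lambda'(\tau)$. For $\theta\in(-\pi,\pi)$ and $e\in\Sp^{d-1}$, let
$$\omega(\theta,e)=(\cos\theta,e\sin\theta),\quad\ell(\theta)=\tau\cos\theta+\lambda\sin\theta,\quad m(\theta)=\cos\theta+\lambda'\sin\theta .$$
We also fix $0\leq\chi\in C_c^\infty(1,2)$, $\chi\not\equiv0$.

\begin{prop}\label{axis}
Let $u$ have linear decay. Then $a_j=\sum_Sa_{j,S}$ belongs to $H^1(\Sp^d)\cap L^\infty(\Sp^d)$, and $U=|x|^{-d/2}\sum_ja_je^{i\phi_j}$ satisfies
\begin{equation}\label{uU}
\|u-U\|_{L^2(\Omega_R)}\lesssim R^{-\epsilon}
\end{equation}
for some $\epsilon>0$. Moreover, for every $Y\in C^\infty(\Sp^{d-1})$,
\begin{equation}\label{id}
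\int_{\R^N}Qf(U)\overline{\zeta_R}\,dx=o(R^{1-\mu})\qquad\text{as }R\to\infty,
\end{equation}
where
$$\zeta_R(t,\rho e)=\rho^{-\frac{d-1}2}\sum_\pm\gamma_\pm Y(\pm e)e^{i(\tau t\pm\lambda\rho)}\chi\Big(\frac{t\pm\lambda'\rho}R\Big).$$
The constants $\gamma_\pm$ depend only on $G$ and $(\tau,\lambda)$. Both are nonzero if $G$ is standing, and $\gamma_+=0\neq\gamma_-$ if $G$ is outgoing.
\end{prop}

\begin{proof}
Linear decay implies \eqref{star}. Since $\mu>2$, Proposition \ref{amp} gives $a_j\in H^1$, and \eqref{uU} follows from \eqref{a3} and $\min(1,S^2/R)\leq(S^2/R)^{1/2+\epsilon}$. By \eqref{uU}, for almost every $\omega$ the mean square of $r^{d/2}(u-U)(r\omega)$ over $R<r<2R$ tends to $0$. As $r^{d/2}u$ is bounded and the $\phi_j(\omega)$ are distinct, the $a_j$ are bounded.

Choose $\eta\in\mathcal S(\R^d)$ such that $\hat\eta$ is supported close to the sphere $|\xi'|=\lambda$ and $\hat\eta(\lambda e)=Y(e)$. Let $H_R(t,x')=\chi(t/R)e^{i\tau t}\eta(x')$. Then $\int u\overline{H_R}=O(R^{1-d/2})$, and hence, if $p<3$,
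\begin{equation}\label{small}
\int u\overline{H_R}\,dx=o(R^{1-\mu}).
\end{equation}
If $p=3$, then $\mu=d/2$. In this case \eqref{ff} shows that, for fixed $x'$, the function $t^{d/2}u(t,x')$ is a combination of the $e^{it\phi_j(e_1)}$ up to $o(1)$. So \eqref{small} follows from \eqref{pt} and dominated convergence.

Next we insert \eqref{int} into \eqref{small}. Let $z_R=\overline{G(-\cdot)}*H_R$. By Proposition \ref{green} and the last condition in \eqref{pt}, integration by parts in $t$ gives $\int\varphi_g\overline{H_R}=O(R^{-\infty})$. For the same reason, $z_R=O(R^{-\infty})$ on $\{|x|\leq cR\}$ for a small $c>0$, and $\zeta_R$ vanishes on this ball. Thus $\int_{|x|\geq cR}h\overline{z_R}=o(R^{1-\mu})$.

We now compare $z_R$ with $\zeta_R$. Inserting a fixed frequency cutoff to $\xi_1$ near $\tau$ changes $H_R$ by $O(R^{-\infty})$ in $\mathcal S$, so we may do so. For such $\xi_1$, we repeat the proof of Proposition \ref{green} in $\R^d$. It shows that the inverse Fourier transform of $\hat\eta\,\overline{\hat G}(\xi_1,\cdot)$ at $\rho e$ equals
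$$\rho^{-\frac{d-1}2}\Big(\sum_\pm\gamma_\pm(\xi_1)\hat\eta(\pm\tilde\lambda(\xi_1)e)e^{\pm i\tilde\lambda(\xi_1)\rho}+O(\langle\rho\rangle^{-1})\Big).$$
Here $\gamma_\pm(\xi_1)$ are smooth and vanish or not as stated, since $\overline{\hat G}=(F+i0)^{-1}$ in the outgoing case. We multiply by $R\hat\chi(R(\xi_1-\tau))$, freeze the amplitudes at $\xi_1=\tau$, and linearize $\tilde\lambda$. By Plancherel's theorem,
$$\|(z_R-\zeta_R)(\cdot,\rho e)\|_{L^2(\R)}\lesssim R^{1/2}\rho^{-\frac{d-1}2}\big(\langle\rho\rangle^{-1}+\rho R^{-2}\big).$$
The norm of $h1_{\{|x|\geq cR\}}$ in the same space is $O((R+\rho)^{(1-d)/2-\mu})$. So replacing $z_R$ by $\zeta_R$ costs at most
$$CR^{1/2}\int_0^\infty(R+\rho)^{-\mu}\big(\langle\rho\rangle^{-1}+\rho R^{-2}\big)d\rho\lesssim R^{1/2-\mu}\log R .$$
Finally, $\|\zeta_R\|_{L^2(\Omega_S)}\lesssim(RS)^{1/2}$, and $\|f(u)-f(U)\|_{L^2(\Omega_S)}\lesssim S^{-\mu-\epsilon}$ by \eqref{uU}. Summing over $S\gtrsim R$, we see that replacing $f(u)$ by $f(U)$ costs $O(R^{1-\mu-\epsilon})$.
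\end{proof}

To exploit \eqref{id}, we expand
$$f\Big(\sum_ja_je^{i\theta_j}\Big)=\sum_nc_n(a)e^{i\sum n_j\theta_j},$$
where $n$ runs over the integer vectors with $\sum n_j=1$. The $c_n$ are continuous and homogeneous of degree $1+\sigma$, and $c_n(a)=0$ if $a_j=0\neq n_j$ for some $j$. Since $f\in C^{1,\sigma}_{\rm loc}$,
\begin{equation}\label{cn2}
|c_n(a)|\lesssim|n|^{-1-\sigma}|a|^{1+\sigma}.
\end{equation}
In our applications at most three of the $a_j$ are nonzero on the support of $\zeta_R$. Then the series is the Fourier series of a $C^{1,\sigma}$ function of at most two angles. By Bernstein's theorem, $\sum|c_n(a)|$ is bounded, and we may integrate term by term. We use polar coordinates, letting $\theta<0$ account for the term with the minus sign in $\zeta_R$, and substitute $r=Rs/m(\theta)$. Then \eqref{id} becomes
\begin{equation}\label{sum}
\lim_{R\to\infty}\int_{\Sp^{d-1}}\overline{Y(e)}\sum_{n,k}Q_kJ_R(n,k,e)\,de=0,
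\end{equation}
where, with $\omega=\omega(\theta,e)$,
\begin{gather*}
J_R(n,k,e)=R^{1/2}\int_{\{m>0\}}\mathfrak b(\theta)\,c_n(a(\omega))\,X\Big(\frac{R\Psi(\theta)}{m(\theta)}\Big)d\theta,\\
\Psi(\theta)=\sum_jn_j\phi_j(\omega)+k\cdot\omega-\ell(\theta),\\
\mathfrak b=\overline{\gamma_{\mathrm{sgn}\,\theta}}\,|\sin\theta|^{\frac{d-1}2}m_+^{\mu-\frac32},\qquad X(z)=\int s^{\frac12-\mu}\chi(s)e^{isz}ds .
\end{gather*}
The function $\mathfrak b$ is continuous, $m$ is bounded, and $X$ is a Schwartz function. Hence the integrand of $J_R$ is $O(|c_n(a)|\langle R\Psi\rangle^{-2})$. We call $\theta$ a \emph{resonance} if $\Psi(\theta)=\Psi'(\theta)=0$.

\begin{prop}\label{lim}
Fix $n,k$. For almost every $e$ the following holds. If $\Psi''\neq0$ at every resonance in a closed arc containing the support of the integrand, then
$$\lim_{R\to\infty}J_R(n,k,e)=\sum_{\theta_*}\mathfrak w(\theta_*)\,c_n\big(a(\omega(\theta_*,e))\big).$$
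The sum runs over the resonances in this arc with $\mathfrak b(\theta_*)\neq0$. The weights $\mathfrak w(\theta_*)$ are nonzero and do not depend on $u$.
\end{prop}

\begin{proof}
Since $a\in H^1$, it has a representative which is continuous on almost every open meridian, and whose restrictions to the spheres $\{\theta=\text{const}\}$ are the traces. The integrand is negligible away from the zeros of $\Psi$, and a simple zero contributes $O(R^{-1/2})$. Near a resonance, substitute $\theta=\theta_*+R^{-1/2}y$ and use dominated convergence. The limit is $0$ if $\mathfrak b(\theta_*)=0$. Otherwise it is as stated, with
$$\mathfrak w=\mathfrak b\int_\R X\Big(\frac{\Psi''y^2}{2m}\Big)dy=\mathfrak b\,e^{\pm i\pi/4}\Big(\frac{2\pi m}{|\Psi''|}\Big)^{1/2}\int s^{-\mu}\chi(s)\,ds,$$
all functions being evaluated at $\theta_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $u$ be a real dual bound state with linear decay. We show that $u\equiv0$. The phases are $\pm|x|$, and the amplitudes are $a:=a_+$ and $a_-=\bar a$. The harmonics are $e^{i\nu|x|}$ with $\nu$ odd. The classical Fourier series of $|\cos\theta|^{p-2}\cos\theta$ gives
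$$c_\nu=\frac{\Gamma(p)}{\Gamma\big(\frac{p+1+\nu}2\big)\Gamma\big(\frac{p+1-\nu}2\big)}\,|a|^{p-1}\Big(\frac a{|a|}\Big)^\nu .$$
Since $p$ is not an even integer, $c_\nu$ vanishes only where $a$ does.

\emph{Step 1.} Let $k_0\in\Lambda$ with $Q_{k_0}\neq0$, and let $\nu_0\geq3$ be odd with $\big||k_0|-\nu_0\big|<1$. We claim that $a$ has zero trace on the boundary of the cap
$$\mathcal D=\{\omega\in\Sp^d:|\nu_0\omega+k_0|<1\}.$$
Rotate the coordinates, and the lattice with them, so that $k_0=-|k_0|e_1$. Then $\partial\mathcal D=\{\theta=\theta_0\}$ for some $\theta_0\in(0,\pi/2)$. The point $(\tau,\lambda)=(\nu_0\cos\theta_0-|k_0|,\nu_0\sin\theta_0)$ satisfies \eqref{pt}. We have $\lambda'=-\tau/\lambda$, so $m(\theta_0)=|k_0|/\nu_0>0$. For $k=(k_1,k')$,
$$\Psi(\theta)=\nu+(k_1-\tau)\cos\theta+(k'\cdot e-\lambda)\sin\theta .$$
Since $|\nu|\geq1$, we have $|\{|\Psi|<s\}|\lesssim s^{1/2}$ uniformly in $\nu,k,e$, and $\Psi''=\nu\neq0$ at the zeros of $\Psi$. By \eqref{cn2}, $|J_R|\lesssim|\nu|^{-1-\sigma}$. We may therefore pass to the limit term by term in \eqref{sum}.

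A resonance exists only if
\begin{equation}\label{res}
(k_1-\tau)^2+(k'\cdot e-\lambda)^2=\nu^2 .
\end{equation}
If $k'\neq0$, this holds only for a null set of $e$. If $k=0$, the resonance is at $(\cos\theta,\sin\theta)=\pm(\tau,\lambda)$, where $m=0$. In the remaining case $k=sk_0$ with a rational $s\neq0$. Using $2|k_0|\tau=\nu_0^2-1-|k_0|^2$, we rewrite \eqref{res} as
$$(s^2-s)|k_0|^2=\nu^2-1-s(\nu_0^2-1).$$
The number $|k_0|^2$ is a nonzero integer multiple of $4\pi^2$, hence irrational. So $s=1$ and $\nu=\pm\nu_0$. For $\nu=-\nu_0$ the resonance is $\theta_0-\pi$, where $m<0$. For $\nu=\nu_0$ it is $\theta_0$. Thus a single term survives in \eqref{sum}, and
$$\int_{\Sp^{d-1}}\overline{Y(e)}\,c_{\nu_0}\big(a(\omega(\theta_0,e))\big)\,de=0 .$$
As $Y$ is arbitrary, the claim follows.

\emph{Step 2.} We return to the original coordinates. Almost every $\omega\in\Sp^d$ is a Lebesgue point of $|a|^2$ and $|\nabla a|^2$ for which $1,\omega_1/\pi,\dots,\omega_N/\pi$ are rationally independent. For such $\omega$, Kronecker's theorem provides arbitrarily large odd $\nu_0$ and $k_0\in2\pi\Z^N$ with $|\nu_0\omega+k_0|<1/2$. Step 1 applies when $\nu_0$ is large. The cap $\mathcal D$ contains $\omega$ and has diameter $O(1/\nu_0)$. By the Poincar\'e inequality in $H^1_0(\mathcal D)$,
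$$\frac1{|\mathcal D|}\int_{\mathcal D}|a|^2\lesssim\nu_0^{-2}\,\frac1{|\mathcal D|}\int_{\mathcal D}|\nabla a|^2 .$$
Letting $\nu_0\to\infty$, we get $a(\omega)=0$. Hence $U=0$, and $u\in L^2(\R^N)$ by \eqref{uU}. But $(-\Delta-Q|u|^\sigma)u=u$, and the potential is bounded and $O(|x|^{-\mu})$. By Kato's theorem \cite{Ka}, a Schr\"odinger operator with a bounded real potential that is $o(|x|^{-1})$ has no positive eigenvalue. Therefore $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Here $Q=1$, so only $k=0$ occurs. With suitable $0<r_1<r_2$ and a suitable choice of axes,
$$F(\xi)=(|\xi|^2-r_1^2)(|\xi|^2-r_2^2)+2\delta(r_2^2-r_1^2)\xi_1,$$
where $\delta>0$ is proportional to $|V|$. For small $\delta$, the implicit function theorem shows that (H1) holds and that $M$ has an inner and an outer component. Their phases satisfy, in $C^\infty(\Sp^d)$,
\begin{equation}\label{ph}
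\phi_1^\pm=\pm r_1|x|+\delta x_1+O(\delta^2),\qquad\phi_2^\pm=\pm r_2|x|-\delta x_1+O(\delta^2).
\end{equation}
The gradient $\nabla F$ points inward on the inner component and outward on the outer one. So the outgoing Green function contains only $\phi_1^-$ and $\phi_2^+$.

\emph{Step 1: small solutions.} Let $g\in C^\infty(M)$. We use \eqref{pp}, the bounds on $G_0$, and $\|G*h\|_\infty\lesssim\|h\|_{p'}+\|h\|_\infty$. They show that $u\mapsto\varepsilon\varphi_g+G*f(u)$ is a contraction on a ball of radius $C\varepsilon$ for the norm
$$\|u\|_\infty+\sup_RR^{s_0}\|u\|_{L^p(\Omega_R)},\qquad s_0=(\mu-1)/p .$$
By Proposition \ref{kernel}, it is also a contraction on a small ball of $L^p\cap L^\infty$, which gives uniqueness. Apply the Stein--Tomas inequality $\|\hat w\|_{L^2(M)}\lesssim\|w\|_{p'}$ \cite[Chapter IX]{St} to $h_S$ and $yh_S$. For $0\leq s\leq1$ we obtain
$$\|\hat h_S\|_{H^s(M)}\leq CS^s\|h_S\|_{p'}\leq C\varepsilon^{1+\sigma}S^{s-s_0(p-1)},$$
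with $C$ independent of $\varepsilon$. Since $s_0(p-1)>1/2$, there is $s>1/2$ such that
\begin{equation}\label{close}
\|a-\varepsilon a^g\|_{H^s(\Sp^d)}\leq C\varepsilon^{1+\sigma},
\end{equation}
where $a^g$ denotes the amplitudes of $\varphi_g$. The components $a_1^+$ and $a_2^-$ are exactly those of $\varepsilon a^g$.

\emph{Step 2: a resonance.} Let $n^*$ be the index of the harmonic
$$\psi=\phi_1^++\phi_1^--\phi_2^+=-r_2|x|+3\delta x_1+O(\delta^2).$$
Then $F(\nabla\psi(\omega))=-8r_2(r_2^2-r_1^2)\delta\cos\theta+O(\delta^2)$, which vanishes at some $\theta_0=-\pi/2+O(\delta)$. Define $(\tau,\lambda)$ by $\nabla\psi(\omega(\theta_0,e))=(\tau,\lambda e)$. Then
$$\tau=-r_2\cos\theta_0+3\delta+O(\delta^2),\qquad\lambda=-r_2\sin\theta_0+O(\delta^2),$$
and \eqref{pt} holds. Since $\lambda'=-(\tau+\delta)/\lambda+O(\delta^2)$, we find
$$m(\theta_0)=4\delta/r_2+O(\delta^2)>0 .$$
As $\gamma_+=0$, the set $\{\mathfrak b\neq0\}$ is an interval $(\theta_1,0)$, with $\theta_1=-\pi/2+O(\delta)$ and $\theta_1<\theta_0$.

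\emph{Step 3: the other harmonics.} Consider the indices with $n_2^-=0$. They form a two dimensional affine lattice. Let $I_n=[\theta_1,-\pi/4]$ if $n_1^+\neq0$, and $I_n=[\theta_1,0]$ if $n_1^+=0$. The numbers $\Psi(\theta),\Psi'(\theta)$ are the coordinates of $\sum n_j\nabla\phi_j(\omega)-(\tau,\lambda e)$ in the orthonormal frame $\omega,\partial_\theta\omega$. By \eqref{ph}, the determinant of $\nabla(\phi_1^+-\phi_1^-)$ and $\nabla(\phi_2^+-\phi_1^-)$ in this frame is $4r_1\delta\sin\theta+O(\delta^2)$, and the second vector has length comparable to $1$. Hence
\begin{equation}\label{nr}
|\Psi|+|\Psi'|\geq c\delta|n|-C\qquad\text{on }I_n,
\end{equation}
with $c,C$ independent of $\delta$. Since the determinant is nonzero at $\theta_0$, the index $n^*$ is the only one with a resonance there.

If $n$ has a resonance in $I_n$, then $|n|\leq C/\delta$ by \eqref{nr}. So $\sum n_j\phi_j(\omega)=A_0+A_1\cos\theta+O(\delta)$ in $C^2$, with constants $A_0,A_1$. At the resonance, $\lambda=A_0\sin\theta+O(\delta)$, and thus $|A_0|\geq r_2/2$. It follows that $\Psi''=\Psi+\Psi''=A_0+O(\delta)\neq0$ there. We now fix $\delta$ small. Then there are only finitely many pairs $(n,\theta_*)$ with a resonance $\theta_*\in I_n$, and Proposition \ref{lim} applies on each $I_n$.

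For large $|n|$, \eqref{nr} and $|\Psi''|\lesssim|n|$ give $|\{\theta\in I_n:|\Psi|<s\}|\lesssim s/|n|$. By \eqref{cn2}, the part of $J_R$ coming from $I_n$ is then $O(R^{-1/2}|n|^{-2-\sigma})$, which is summable over the lattice.

\emph{Step 4: choice of $g$.} Let $E\subset\Sp^{d-1}$ be a small closed cap, and let $Y\geq0$, $Y\not\equiv0$, be supported in $E$. The compact set $\Sigma=\{\omega(\theta,e):\theta_1\leq\theta\leq0,\ e\in E\}$ is disjoint from $-\Sigma$, and $\nabla\phi_i^-(\omega)=\nabla\phi_i^+(-\omega)$. By Proposition \ref{green}, the four amplitudes $a^g$ can therefore be prescribed independently on $\Sigma$.

For $z=(a_1^+,a_1^-,a_2^+,a_2^-)=(1,s,s,0)$, Taylor expansion of $f$ at $1$ gives
$$c_{n^*}(z)=\frac\sigma2\Big(1+\frac\sigma2\Big)s^2+O(s^3).$$
Fix a small $s>0$, so that $c_{n^*}(z)\neq0$. Take $\chi_*\in C_c^\infty(\theta_1,-\pi/4)$ which equals $1$ at $\theta_0$ and vanishes at all the other resonances of Step 3. Choose $g$ such that $a^g=\chi_*(\theta)z$ on $\Sigma$.

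Suppose that the solution of Step 1 has linear decay. On $\Sigma$ we have $a_2^-=0$ and $a_1^+=\varepsilon\chi_*$. So only the indices of Step 3 appear in \eqref{sum}, and each integrand is supported in $I_n$. By Step 3 and Proposition \ref{lim},
\begin{equation}\label{last}
\sum_{(n,\theta_*)}\mathfrak w_n(\theta_*)\int_EY(e)\,c_n\big(\varepsilon^{-1}a(\omega(\theta_*,e))\big)\,de=0 .
\end{equation}
The sum is finite, it involves only $\theta_*\in(\theta_1,0)$, and its weights do not depend on $\varepsilon$. By \eqref{close}, the traces of $\varepsilon^{-1}a$ on the spheres $\{\theta=\theta_*\}$ converge in $L^2$ to those of $a^g$ as $\varepsilon\to0$. Since $1+\sigma\leq2$, the left hand side of \eqref{last} converges to
$$\mathfrak w_{n^*}(\theta_0)\,c_{n^*}(z)\int_EY\,de\neq0 .$$
Hence \eqref{last} is false for all small $\varepsilon$, and \eqref{slow} holds.
\end{proof}

\end{document}
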